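\documentclass[a4paper, 11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}

\title[Multilinear polynomials and inner derivations]{Multilinear polynomials
specialize to powers of a surjective inner derivation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\emph{Mathematics Subject Classification} (2020). 16R99, 16W25}
\keywords{Multilinear polynomial, inner derivation, shift invariance,
L'vov-Kaplansky conjecture.}

\begin{document}

\begin{abstract}
A theorem of Vitas says that a nonzero multilinear polynomial takes every value
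on a unital algebra with a surjective inner derivation. We give a short,
self-contained proof over an arbitrary field. It shows that all variables but
one can be fixed so that the polynomial becomes a nonzero scalar multiple of a
power of the derivation.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F$ is an arbitrary field and algebras are associative
$F$-algebras. An element $f$ of the free algebra
$F\langle X_1,\dots,X_n\rangle$, $n\ge 1$, is \emph{multilinear} if it is a
linear combination of words containing each $X_i$ exactly once. Its
\emph{image} $f(A)$ in an algebra $A$ consists of the elements
$f(a_1,\dots,a_n)$ with $a_i\in A$.

According to the \emph{L'vov-Kaplansky conjecture}, the image of a multilinear
polynomial in a matrix algebra $M_d(F)$ should be a vector space. Kanel-Belov,
Malev, and Rowen \cite{KBMR} proved this for $d=2$ over quadratically closed
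fields. A recent preprint of Vitas \cite{V2} proves it over $\mathbb C$ when
$d$ is large compared with the degree of the polynomial. The general case is
open. The surveys \cite{BM,KBMRY} describe the partial results and the
analogues for other algebras.

One such analogue concerns algebras with a \emph{surjective inner derivation},
meaning that the map $x\mapsto [v,x]=vx-xv$ is onto for some element $v$. The
following examples, and several others, appear in \cite[Examples 1.1]{V1}.

\begin{examples}\label{exs}
1. The algebra ${\rm End}_D(W)$, where $W$ is an infinite-dimensional vector
space over a division algebra $D$. Index a basis of $W$ as $e_{i,l}$,
$(i,l)\in I\times\N$, and put $v(e_{i,l})=e_{i,l+1}$. The equation $[v,x]=y$
becomes the recursion $x(e_{i,l+1})=vx(e_{i,l})-y(e_{i,l})$.

2. The Weyl algebra of differential operators with coefficients in
$F[t_1,\dots,t_d]$, where ${\rm char}(F)=0$. Commutation with
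$v=\partial/\partial t_1$ differentiates the coefficients with respect to
$t_1$, so it is surjective.
\end{examples}

Our purpose is to give a simpler proof of the following result of
Vitas~\cite[Theorem 1.2]{V1}.

\begin{theorem}[Vitas]\label{t}
Suppose that some inner derivation of a unital algebra $A$ is surjective. Then
$f(A)=A$ for all nonzero multilinear polynomials $f$.
\end{theorem}

\begin{corollary}[Vitas]
If $A$ is one of the algebras in Examples \ref{exs}, then $f(A)=A$ for all
nonzero multilinear polynomials $f$.
\end{corollary}

The only earlier proof we know of is the one in \cite{V1}, and we take the
general plan from it. The element $v$ is represented by a new variable $V$, and
the $X_i$ are eliminated one at a time by substituting elements $zv^j$, where
$z$ is sent to $1$ by a power of the derivation. This substitution comes from
\cite[Lemma 4.2]{V1}. Trying the exponents $j$ in increasing order comes from
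the proof of \cite[Theorem 4.7]{V1}.

The difficulty is to show that an elimination can leave a \emph{nonzero}
polynomial \emph{of the same kind}. In \cite{V1} the polynomials are given by
explicit commutator expressions of two types. Keeping track of their
coefficients requires a linear independence statement (Proposition 2.4 there),
multinomial commutation formulas (Lemmas 4.4--4.6), and the solution of an
infinite linear system (Section 3). We need none of these. We work with a
single class of polynomials, defined by invariance under $V\mapsto V+1$. A
large exponent $j$ gives a nonzero polynomial because distinct words stay
distinct. The least exponent that gives a nonzero polynomial preserves
invariance, by the binomial theorem.

Both devices have classical ancestors. Invariance under adding scalars to the
variables is familiar from the theory of proper polynomials, which goes back to
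Specht \cite{S} (see also \cite[Chapter 4]{D}). Separating monomials by
substituting a high power is Kronecker's trick. No result from the literature
is used in the proof.

Section \ref{s2} contains two lemmas about the free algebra. In Section
\ref{s3} we deduce Theorem \ref{mt}. It implies Theorem \ref{t}, and also the
more general \cite[Theorem 4.7]{V1}, which is our Corollary \ref{cor}.

\section{Shift-invariant polynomials}\label{s2}

Iterated commutators are denoted by $[x,y]_0=y$ and
$[x,y]_{k+1}=[x,[x,y]_k]$. For $n\ge 0$, let
\[
  P_n\subseteq F\langle X_1,\dots,X_n,V\rangle
\]
be the span of the words in which each $X_i$ occurs exactly once and $V$ occurs
any number of times. In particular, $P_0=F[V]$. We write elements of $P_n$ as
$f(X_1,\dots,X_n;V)$ and define $\tau\colon P_n\to P_n$ by
\[
  \tau(f)=f(X_1,\dots,X_n;V+1).
\]

\begin{definition}
We call $f\in P_n$ \emph{shift-invariant} if $f$ is homogeneous (all its words
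have the same length) and $\tau(f)=f$.
\end{definition}

\begin{remark}\label{rem}
A multilinear polynomial in $X_1,\dots,X_n$ is shift-invariant, since it is
homogeneous and does not involve $V$.
\end{remark}

For the rest of this section, $n\ge 1$. Substituting for the last variable
gives linear maps $\delta\colon P_n\to P_n$ and $\pi_j\colon P_n\to P_{n-1}$,
$j\ge 0$, namely
\begin{align*}
  \delta(g)&=g(X_1,\dots,X_{n-1},[V,X_n];V),\\
  \pi_j(g)&=g(X_1,\dots,X_{n-1},V^j;V).
\end{align*}
From $[V+1,X_n]=[V,X_n]$ and $[V,V^j]=0$ we get
\begin{equation}\label{rel}
  \tau\delta=\delta\tau \qquad\text{and}\qquad \pi_j\delta=0.
\end{equation}
Moreover, $\delta=L-R$, where $L$ and $R$ are the commuting substitutions
$X_n\mapsto VX_n$ and $X_n\mapsto X_nV$. Each word of $P_n$ is uniquely of the
form $L^pR^q(w)$, where $p,q\ge0$ and $w$ is a word in which $X_n$ is not
adjacent to $V$. Hence $P_n$ is a free module over the polynomial ring
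$F[L,R]$. In particular, $\delta$ is injective.

The first lemma divides a polynomial by $\delta$ as often as possible.

\begin{lemma}\label{divide}
Every nonzero shift-invariant $f\in P_n$ can be written as $f=\delta^k(g)$,
where $k\ge0$ and $g\in P_n\setminus\delta(P_n)$ is shift-invariant.
\end{lemma}

\begin{proof}
As $\delta$ raises degrees by one, there is a largest $k$ such that
$f=\delta^k(g)$ for some $g\in P_n$. Then $g\notin\delta(P_n)$. By \eqref{rel},
$\delta^k(\tau(g))=\tau(f)=\delta^k(g)$. Since $\delta^k$ is injective and $f$
is homogeneous, it follows that $\tau(g)=g$ and that $g$ is homogeneous.
\end{proof}

The second lemma removes the variable $X_n$ from the quotient.

\begin{lemma}\label{eliminate}
If $g\in P_n\setminus\delta(P_n)$ is shift-invariant, then $\pi_j(g)$ is
nonzero and shift-invariant for some $j\ge 0$.
\end{lemma}

\begin{proof}
We first show that $\pi_j(g)\neq0$ for large $j$. Modulo $\delta(P_n)$ we may
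replace $VX_n$ by $X_nV$ inside any word. Therefore
\[
  g\equiv\sum_i\lambda_i\, s_iX_nt_i \pmod{\delta(P_n)},
\]
where the $\lambda_i\in F$ are nonzero, the words $s_iX_nt_i$ are distinct, and
no $s_i$ ends in $V$. The sum is nonempty because $g\notin\delta(P_n)$. By
\eqref{rel},
\[
  \pi_j(g)=\sum_i\lambda_i\, s_iV^jt_i .
\]
Let $j$ exceed the length of every $s_i$. Then the displayed occurrence of
$V^j$ in $s_iV^jt_i$ is the leftmost one, since an earlier one would contain
the last letter of $s_i$. So the word $s_iV^jt_i$ determines $s_i$ and $t_i$.
These words are thus distinct, and $\pi_j(g)\ne0$.

Now let $j\ge 0$ be the \emph{least} integer with $\pi_j(g)\ne0$. The
polynomial $\pi_j(g)$ is homogeneous of degree $\deg g-1+j$. Using in turn the
identity $\tau(g)=g$, the linearity of $g$ in $X_n$, and the minimality of $j$,
we obtain
\begin{align*}
  \tau(\pi_j(g))
  &=g\bigl(X_1,\dots,X_{n-1},(V+1)^j;V+1\bigr)\\
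  &=g\bigl(X_1,\dots,X_{n-1},(V+1)^j;V\bigr)
   =\sum_{l=0}^{j}\binom{j}{l}\pi_l(g)=\pi_j(g). \qedhere
\end{align*}
\end{proof}

\section{Main theorem}\label{s3}

For an element $v$ of a unital algebra $A$, put
\[
  A_v=\bigcap_{k\ge 1}\{[v,x]_k \mid x\in A\}.
\]
As in \cite{V1}, we assume only that $1\in A_v$. For each $k\ge0$ we can then
choose $z_k\in A$ with $[v,z_k]_k=1$. Since $v$ commutes with its powers,
\begin{equation}\label{z}
  [v,z_kv^j]_k=v^j \qquad\text{for all } j,k\ge0.
\end{equation}

\begin{theorem}\label{mt}
Let $v$ be an element of a unital algebra $A$ with $1\in A_v$, and let
$f\in P_n$, $n\ge1$, be nonzero and shift-invariant. Then there are
$a_2,\dots,a_n\in A$, a nonzero $\lambda\in F$, and an integer $m\ge0$ such
that
\[
  f(x,a_2,\dots,a_n;v)=\lambda[v,x]_m \qquad\text{for all } x\in A.
\]
In particular, each element of $A_v$ equals $f(x,a_2,\dots,a_n;v)$ for some
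$x\in A$.
\end{theorem}

\begin{proof}
The argument is an induction on $n$. Write $f=\delta^k(g)$ as in Lemma
\ref{divide}. By Lemma \ref{eliminate}, there is a $j$ such that
$h=\pi_j(g)\in P_{n-1}$ is nonzero and shift-invariant.

If $n=1$, then $h=\lambda V^d$ with $\lambda\ne0$ and $d=\deg g-1+j$. Comparing
constant terms in $(V+1)^d=V^d$ gives $d=0$. Hence $\deg g=1$ and $j=0$, so
$g=\lambda X_1$ and $f=\lambda[V,X_1]_k$.

If $n>1$, put $a_n=z_kv^j$. By \eqref{z},
\[
  f(x_1,\dots,x_{n-1},a_n;v)=g(x_1,\dots,x_{n-1},v^j;v)
  =h(x_1,\dots,x_{n-1};v)
\]
for all $x_i\in A$. The induction hypothesis, applied to $h$, supplies
$a_2,\dots,a_{n-1}$, $\lambda$, and $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t}]
If $x\mapsto[v,x]$ is surjective, then so are its powers, and $A_v=A$. By
Remark \ref{rem}, Theorem \ref{mt} applies to $f$ and gives $f(A)=A$.
\end{proof}

The proof is constructive, as the next example illustrates.

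\begin{example}
Let $f=[X_3,X_1][X_4,X_2]-[X_4,X_1][X_3,X_2]$, and abbreviate $[V,X_i]$ to
$X_i'$. The substitution $X_4=1$ gives zero, while $X_4=V$ gives
\[
  [X_3,X_1]X_2'-X_1'[X_3,X_2].
\]
Here $X_3=1$ and $X_3=V$ give zero, while $X_3=V^2$ gives
\[
  [V,X_1'X_2']=\delta\bigl([V,X_1'X_2]\bigr).
\]
Finally, $X_2=1$ turns $[V,X_1'X_2]$ into $[V,X_1]_2$. Thus
$f(x,z_1,v^2,v)=[v,x]_2$, in every characteristic.
\end{example}

We finish by recovering the general form of Vitas's theorem. It concerns the
algebra
\[
  F\langle X_1,\dots,X_n,U,V\rangle/(UV-VU)
\]
of \emph{partially commutative polynomials}. Such a polynomial is
\emph{admissible of type one} if, for some fixed $r\ge0$, it is a linear
combination of products
\begin{equation}\label{adm}
  [V,X_{\sigma(1)}]_{b_1}\cdots[V,X_{\sigma(n)}]_{b_n},
  \qquad \sigma\in S_n,\quad b_1+\dots+b_n=r.
\end{equation}
\emph{Type two} is defined in the same way, except that in each product one of
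the $n$ factors, say $Y$, is replaced by $[U,Y]$. The set $f(A;v)$ consists of
the values of $f$ for $X_i\in A$, $U\in F[v]$, and $V=v$.

\begin{corollary}[{\cite[Theorem 4.7]{V1}}]\label{cor}
Let $v$ be an element of a unital algebra $A$ with $1\in A_v$. If $f\neq 0$ is
admissible of either type, then $A_v\subseteq f(A;v)$.
\end{corollary}

\begin{proof}
Each factor in \eqref{adm} is unchanged by $V\mapsto V+1$. So if $f$ is of type
one, its defining expression, read in the free algebra, is a nonzero
shift-invariant element of $P_n$, and Theorem \ref{mt} applies.

If $f$ is of type two, write $X_{n+1}$ for $U$ in its defining expression. This
gives a shift-invariant $g\in P_{n+1}$ which the substitution
$X_{n+1}\mapsto U$ sends to $f$. That substitution annihilates
$\delta(P_{n+1})$ because $[V,U]=0$, so $g\notin\delta(P_{n+1})$. By Lemma
\ref{eliminate}, some $\pi_j(g)\in P_n$ is nonzero and shift-invariant. Its
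values at $V=v$ are values of $f$ with $U=v^j$, and by Theorem \ref{mt} they
include all of $A_v$.
\end{proof}

\end{document}
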